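\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defnt}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\Di}{\Delta_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\epf}{\hfill$\square$}

\begin{document}

\title{Simplicity of the principal eigenvalue and long-time survival\\
for the normalized infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
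\maketitle

\subsection*{Abstract}

We decide whether the principal Dirichlet eigenvalue of the normalized infinity Laplacian is simple, and we draw the consequences for the associated heat equation. The eigenvalue is simple in every bounded convex domain and in a generic smooth domain. It is not simple in general. Simplicity fails in every $C^1$ domain whose set of incenters is disconnected, and also in some smooth domains with a single incenter. In every bounded domain, we show that the maximum of a nonnegative solution of the heat equation is equivalent to a pure exponential. The rescaled solutions converge to multiples of one profile if and only if the eigenvalue is simple. Convex domains and generic smooth domains thus enjoy such a convergence. The proofs compare all points of the domain with the incenters, where the evolution is asymptotically one-dimensional.
\\

\textit{\textbf{Keywords:}} infinity Laplacian; principal eigenvalue; tug-of-war; survival probability; viscosity solution; long-time behavior
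\\

\textit{\textbf{Mathematics Subject Classification:} 35P30, 35B40, 35K65, 35D40 and 91A15.}

\section{Introduction}

\subsection{General presentation}

Let $\Om$ be a bounded domain of $\bR^n$, $n\ge 2$, that is, a bounded connected open set. The normalized infinity Laplacian is the second derivative in the direction of the gradient:
\[
\Di u:=\frac{\langle D^2u\,Du,\,Du\rangle}{|Du|^2}.
\]
We study the long-time behavior of the solution $v(t,x)=P_tf(x)$ of
\begin{equation}\label{heat}
\partial_t v=\Di v\ \text{ in }(0,\infty)\times\Om,\qquad
v=0\ \text{ on }(0,\infty)\times\partial\Om,\qquad v(0,\cdot)=f\ge0 .
\end{equation}
This operator arises from the game of tug-of-war \cite{PSSW,MPR}, in which a fair coin decides at each turn which of two players moves a token. Here the token is killed on $\partial\Om$. One player tries to keep it alive and the other tries to kill it, so that $P_tf(x)$ plays the part of a survival probability from $x$. We use this interpretation only as a guide.

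For a uniformly elliptic diffusion in a smooth domain, the survival probability is equivalent to $e^{-\lambda t}\varphi(x)$, where $\varphi$ is the positive eigenfunction, unique up to a factor. The corresponding eigenvalue problem is here
\begin{equation}\label{eig}
\Di\varphi+\lambda\varphi=0\ \text{ and }\ \varphi>0\ \text{ in }\Om,\qquad
\varphi=0\ \text{ on }\partial\Om .
\end{equation}
Juutinen \cite{J} defined the principal eigenvalue $\lambda$, constructed a solution of \eqref{eig}, and deduced decay estimates for \eqref{heat}. The value of $\lambda$ is $(\pi/2R)^2$, where $R$ is the inradius of $\Om$ \cite{B}. To our knowledge, two basic questions have remained open, even for convex domains:
\begin{itemize}
\item[$\star$] Is $\lambda$ simple, that is, are any two solutions of \eqref{eig} proportional?
\item[$\star$] Does $e^{\lambda t}P_tf$ converge as $t\to\infty$?
\end{itemize}
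The classical answers rest on a strong comparison principle between two solutions. None is available here: the functions $\cos|x|$ and $\cos x_1$ both solve $\Di u+u=0$ near the origin, are ordered there, and touch along a whole segment.

The rest of this section summarizes the results and relates them to earlier work. Section~\ref{sec_res} states the theorems that hold in every bounded domain, and Section~\ref{sec_pf} proves them. Sections~\ref{sec_convex}, \ref{sec_generic} and~\ref{sec_fail} each treat one class of domains.

\subsection{Applications}

An \emph{incenter} of $\Om$ is the center of a largest inscribed ball.

The first class consists of the convex domains, without any assumption of smoothness or of strict convexity. By Theorem~\ref{th_convex}, $\lambda$ is then simple, and $e^{\lambda t}P_tf$ converges uniformly to a solution of \eqref{eig}.

The second class consists of the domains with $C^k$ boundary, $k\ge2$. By Theorem~\ref{th_generic}, the same conclusions hold on a dense $G_\delta$ subset of this class.

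The word ``generic'' cannot be removed. By Theorem~\ref{th_disc}, $\lambda$ is not simple in any $C^1$ domain whose set of incenters is disconnected. Such domains can be arbitrarily close to a convex one in the $C^k$ topology. By Theorem~\ref{th_single}, simplicity also fails in some $C^\infty$ domains that have exactly one incenter.

The first question is thus answered in the negative. The second is answered positively whenever $\lambda$ is simple. When $\lambda$ is not simple, we prove convergence only at the incenters and for the supremum norm, together with bounds at the other points.

\subsection{Specification of the results and techniques}

Each player has an obvious strategy: pulling toward an incenter, or pulling toward the nearest boundary point. Each strategy compares \eqref{heat} with a heat equation on an interval of length $R$, and both equations decay at the rate $\lambda$. This yields two monotone quantities, from which we obtain the convergence at the incenters.

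It then remains to know whether the values at the incenters control the values elsewhere. We isolate this as Property~$(C)$ in Subsection~\ref{sec_key}. In a convex domain, we verify it by showing that the largest eigenfunction has no critical point other than the incenters. For smooth domains, we order the eigenfunctions along a one-parameter family of domains that share their inscribed ball.

\subsection{Comparison with the literature}

\subsubsection{Closest contributions}

Juutinen and Kawohl \cite{JK} established the well-posedness of \eqref{heat}. The eigenvalue problem is studied in \cite{J,B}. Crasta and Fragal\`a \cite{CF} proved a Brunn--Minkowski inequality and the existence of log-concave eigenfunctions for a class of homogeneous operators. For singular operators that are uniformly elliptic, such as the normalized $p$-Laplacian with $p<\infty$, simplicity results are due to Birindelli and Demengel \cite{BD}.

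\subsubsection{Origin of the techniques}

Comparison with cones goes back to Crandall, Evans and Gariepy \cite{CEG}. The maximum principle of Fact~\ref{f_max} is of the type used in \cite{J}. Proving convergence first on a distinguished set, and extending it by half-relaxed limits, is the method of Namah and Roquejoffre \cite{NR} for Hamilton--Jacobi equations. Lemma~\ref{l_lip} is a two-point estimate in the manner of Andrews and Clutterbuck \cite{AC}. The interpolation in Lemma~\ref{l_star} is an elementary case of the technique of \cite{ALL,CF}. Armstrong and Smart \cite{AS} obtained uniqueness outside a countable set of parameters for the infinity Poisson equation, by monotonicity in the parameter. Section~\ref{sec_generic} uses the same counting argument.

\subsubsection{Other frameworks}

The variational ``$\infty$-eigenvalue problem'' of Juutinen, Lindqvist and Manfredi \cite{JLM} is a different equation, namely $\min\{|Du|-u/R,\,-\Di u\}=0$. Hynd, Smart and Yu \cite{HSY} found a dumbbell on which it has non-proportional solutions. Their example is the model for Theorem~\ref{th_disc}, while Theorem~\ref{th_single} has another mechanism. For the non-normalized operator $|Du|^2\Di u$, solutions decay like a power of $t$, and their asymptotics are described in \cite{AJK,LS}.

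\section{Detailed description of the results}\label{sec_res}

\subsection{Notations}

\subsubsection{The domain}

We write $B(x,r)$ for the open ball, and we set
\[
d(x):=\dist(x,\bR^n\setminus\Om),\qquad R:=\max d,\qquad
\cM:=\{d=R\},\qquad \lambda:=\Big(\frac{\pi}{2R}\Big)^2 .
\]
Thus $\cM$ is the compact set of incenters. An \emph{initial condition} is a function $f\in C(\bOm)$ that is nonnegative, vanishes on $\partial\Om$, and is not identically zero.

\subsubsection{Viscosity solutions}

For $p\in\bR^n\setminus\{0\}$ and a symmetric matrix $X$, let $F^+(p,X)=F^-(p,X):=\langle Xp,p\rangle/|p|^2$. Let $F^+(0,X)$ and $F^-(0,X)$ be the largest and the smallest eigenvalues of $X$. Then $F^+$ is upper semicontinuous and $F^-$ is lower semicontinuous.

A $C^2$ function $\psi$ \emph{touches $u$ from above} at $x$ if $\psi\ge u$ near $x$ and $\psi(x)=u(x)$. A \emph{subsolution} is a continuous function $u$ such that, for all such $\psi$ and $x$,
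\[
F^+(D\psi(x),D^2\psi(x))+\lambda u(x)\ge0 .
\]
A \emph{supersolution} is defined with functions touching from below, with $F^-$, and with the reverse inequality. A \emph{solution} is both. For \eqref{heat}, the two inequalities are $\partial_t\psi\le F^+$ and $\partial_t\psi\ge F^-$.

\subsubsection{Results that we quote}

From \cite{CIL} we use the theorem on sums (Theorems~3.2 and~8.3) and the usual stability properties. Namely, a continuous supremum of subsolutions is a subsolution, and so is an upper half-relaxed limit. The symmetric statements hold for supersolutions. These properties do not depend on the sign of the zeroth-order term.

From \cite{JK} we use the following two results, valid in any bounded domain. First, \eqref{heat} has a unique continuous solution $P_tf$ for each initial condition. Second, if a subsolution of $\partial_tv=\Di v$ lies below a supersolution on the parabolic boundary of a cylinder, then it does so in the whole cylinder.

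\subsection{The key property}\label{sec_key}

\begin{defnt}
A \emph{ground state} is a solution $\varphi\in C(\bOm)$ of \eqref{eig} with $\max\varphi=1$.

A \emph{lower barrier} is a function $u\in C(\bOm)$ that is a subsolution in $\Om$, with $u\le1$ in $\Om$ and $u\le0$ on $\partial\Om$.

An \emph{upper barrier} is a nonnegative function $v\in C(\bOm)$ that is a supersolution in $\Om$, with $v(z)\ge1$ for at least one $z\in\cM$.
\end{defnt}

Thus $\lambda$ is simple when there is exactly one ground state. We shall deduce this from the following property.
\\

\noindent$(C)$: \textbf{``Comparison from the incenters''}\quad
\textsl{Every lower barrier $u$ and every upper barrier $v$ satisfy $u\le v$ in $\Om$.}

\begin{prop}\label{p_sand}
There is a largest ground state $\Phi$. It equals $1$ on $\cM$ and lies above every lower barrier. Every upper barrier lies above some ground state. Every ground state is both a lower and an upper barrier.
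\end{prop}

\subsection{The central results}

The first theorem requires no assumption on the bounded domain $\Om$.

\begin{theo}\label{th_surv}
For every initial condition $f$, there is $L=L(f)\in(0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $e^{\lambda t}\|P_tf\|_\infty\to L$ as $t\to\infty$.
\item[(ii)] For each $z\in\cM$, $e^{\lambda t}P_tf(z)$ has a limit $\ell_z>0$, and $\max_{z\in\cM}\ell_z=L$.
\item[(iii)] There is a ground state $\varphi$ such that, for all $x\in\Om$,
\[
L\,\varphi(x)\le\liminf_{t\to\infty}e^{\lambda t}P_tf(x)
\le\limsup_{t\to\infty}e^{\lambda t}P_tf(x)\le L\,\Phi(x).
\]
\end{enumerate}
\end{theo}

\begin{theo}\label{th_eq}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] Property $(C)$ holds.
\item[(b)] The eigenvalue $\lambda$ is simple.
\item[(c)] For every initial condition $f$, $e^{\lambda t}P_tf\to L(f)\,\Phi$ uniformly on $\bOm$.
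\end{enumerate}
\end{theo}

The following ratio limit is an immediate consequence.

\begin{cor}
If $\lambda$ is simple, then for every initial condition $f$, all $x,y\in\Om$ and all $s\ge0$,
\[
\lim_{t\to\infty}\frac{P_{t+s}f(x)}{P_tf(y)}=e^{-\lambda s}\,\frac{\Phi(x)}{\Phi(y)} .
\]
\end{cor}

\section{Proofs of the general results}\label{sec_pf}

By parabolic scaling, we assume from now on that
\[
R=\pi/2,\qquad\lambda=1 .
\]

\subsection{Proof of Proposition~\ref{p_sand}}

The next two facts are proved in the appendix.

\begin{fact}\label{f_max}
Let $D$ be a bounded open set. Let $u,v\in C(\overline D)$ be a subsolution and a supersolution in $D$, with $v>0$ on $\overline D$. Then
\[
\max_{\overline D}\,\frac uv\le\max\Big\{0,\ \max_{\partial D}\frac uv\Big\}.
\]
\end{fact}

The positivity of $v$ on $\partial D$ is essential. The whole difficulty of \eqref{eig} is that ground states vanish on $\partial\Om$.

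\begin{fact}\label{f_bar}
For $z\in\bR^n$, the function $c_z(x):=\cos\big(\min\{|x-z|,\pi/2\}\big)$ is a subsolution in $\bR^n$. The function $\sin d$ is a supersolution in $\Om$. If $d_\Sigma$ is the distance to a nonempty closed set $\Sigma\subset\partial\Om$, then $\sin d_\Sigma$ is a supersolution in $\Om\cap\{d_\Sigma<\pi/2\}$.
\end{fact}

The proof of the proposition consists of two lemmas, which we prove in Steps~1 and~2.

\begin{lem}\label{l_cone}
\begin{enumerate}
\item[(i)] Every lower barrier $u$ satisfies $u\le\sin d$.
\item[(ii)] A nonnegative supersolution $v$ in $\Om$ is either zero or positive. For $y\in\Om$ and $|x-y|<d(y)$, it satisfies
\begin{equation}\label{cone}
v(x)\ge v(y)\,\frac{\sin\big(d(y)-|x-y|\big)}{\sin d(y)} .
\end{equation}
\item[(iii)] If moreover $v\le\sin d$, then $v$, extended by zero, is $1$-Lipschitz on $\bR^n$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l_perron}
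Let $z\in\cM$. If a subsolution $u$ and a supersolution $v$ satisfy $c_z\le u\le v\le\sin d$ in $\Om$, then some ground state lies between $u$ and $v$.
\end{lem}

\subsubsection{Step 1: Proof of Lemma~\ref{l_cone}}

Functions of the form $a\sin(\beta\pm|x-y|)$ are classical solutions wherever $x\ne y$ and their gradient does not vanish.

(i) Let $y\in\partial\Om$ and $\beta\in(0,\pi/2)$. Apply Fact~\ref{f_max} in $D=\Om\cap B(y,\pi/2-\beta)$, with $v(x)=\sin(\beta+|x-y|)$. At each point of $\partial D$, either $u\le0$ or $v=1$. Hence $u\le v$ in $D$. For $x\notin\cM$, take for $y$ a nearest boundary point and let $\beta\to0$. On $\cM$ there is nothing to prove.

(ii) Suppose that $v>0$ on a ball $B(y,r)\subset\Om$. For $r'<r$, apply Fact~\ref{f_max} in $B(y,r')\setminus\{y\}$ to the subsolution $v(y)\sin(r'-|x-y|)/\sin r'$. Letting $r'\to r$ gives
\begin{equation}\label{cone2}
v(x)\ge a\sin(r-|x-y|)\quad\text{on }B(y,r),\qquad a:=v(y)/\sin r .
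\end{equation}
It remains to prove the alternative. If it fails, then by connectedness there is $y$ with $v(y)>0$ whose distance $r$ to $\{v=0\}$ is less than $d(y)$. Let $x_0$ be a zero of $v$ at distance $r$ from $y$, and let $\sigma(x):=r-|x-y|$. By \eqref{cone2} and $v\ge0$, the function $\psi=\frac a2(\sigma+\sigma^2)$ touches $v$ from below at $x_0$. But $\Di\psi(x_0)+v(x_0)=a>0$, a contradiction.

(iii) If $|x-y|<d(y)$, then \eqref{cone} and $v(y)\le\sin d(y)$ give $v(x)\ge v(y)-|x-y|$. Otherwise $v(y)\le d(y)\le|x-y|$, and the same inequality holds.
\epf

\subsubsection{Step 2: Proof of Lemma~\ref{l_perron}}

We use Perron's method. Let $w$ be the infimum of all supersolutions that lie between $u$ and $v$. It is $1$-Lipschitz by Lemma~\ref{l_cone}, hence a supersolution.

Suppose that $\psi$ touches $w$ from above at $x$, with $F^+(D\psi(x),D^2\psi(x))+w(x)<0$. Then $w(x)>u(x)$, since otherwise $\psi$ would touch $u$ from above. After adding $|\cdot-x|^4$ to $\psi$, we may assume that the contact is strict. Choose a small radius $r$, and then a small $\eta>0$. By the upper semicontinuity of $F^+$, the function $\psi-\eta$ is a supersolution in $B(x,r)$. It exceeds $u$ in this ball, and it exceeds $w$ near its boundary. Replacing $w$ by $\min\{w,\psi-\eta\}$ in the ball contradicts the definition of $w$.

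So $w$ is a solution. It vanishes on $\partial\Om$, its maximum is $w(z)=1$, and it is positive by Lemma~\ref{l_cone}.
\epf

\subsubsection{End of the proof of Proposition~\ref{p_sand}}

For $z\in\cM$ we have $d\ge\pi/2-|\cdot-z|$, so that $c_z\le\sin d$. If $u$ is a lower barrier, Lemma~\ref{l_perron} applies to $\max\{u,c_z\}$ and $\sin d$. It gives a ground state above $u$. In particular, ground states exist.

A ground state is a lower barrier. By Lemma~\ref{l_cone}(i) it attains its maximum on $\cM$, so it is also an upper barrier. The supremum $\Phi$ of all ground states is $1$-Lipschitz, hence a lower barrier. It thus lies below a ground state, and so is one. Since $\Phi\ge c_z$ for each $z\in\cM$, we have $\Phi=1$ on $\cM$.

Finally, let $v$ be an upper barrier, with $v(z)\ge1$ and $z\in\cM$. Then $v\ge c_z$ by \eqref{cone}, and Lemma~\ref{l_perron} applies to $c_z$ and $\min\{v,\sin d\}$.
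\epf

\subsection{Proof of Theorem~\ref{th_surv}}

Set $U(t,x):=e^tP_tf(x)\ge0$, so that $\partial_tU=\Di U+U$.

Let $g$ be continuous on $[0,\pi/2]$, with $g(\pi/2)=0$. We denote by $h(t,r)=Q_tg(r)$ the solution of
\[
\partial_th=\partial_r^2h+h,\qquad\partial_rh(t,0)=0,\qquad h(t,\pi/2)=0,\qquad h(0,\cdot)=g .
\]
Let $\langle g\rangle:=\frac4\pi\int_0^{\pi/2}g(r)\cos r\,dr$, so that $\langle\cos\rangle=1$. Expand $h$ in the functions $\cos((2k+1)r)$, which are bounded by $(2k+1)\cos r$ in absolute value. This gives
\begin{equation}\label{oneD}
\langle Q_tg\rangle=\langle g\rangle,\qquad
|Q_tg(r)-\langle g\rangle\cos r|\le Ce^{-8t}\,\|g\|_\infty\cos r\quad\text{for }t\ge1 .
\end{equation}
For $z\in\cM$ and $r\in[0,\pi/2]$, we define two profiles:
\[
g^z_t(r):=\min_{|x-z|=r}U(t,x),\qquad
G_t(r):=\max\{U(t,x)\,;\ x\in\bOm,\ d(x)\le\pi/2-r\}.
\]
They satisfy $0\le g_t^z\le G_t$, because the sphere $\{|x-z|=r\}$ contains a point where $d=\pi/2-r$. Both vanish at $\pi/2$. Both inherit the modulus of continuity of $U(t,\cdot)$: for $G_t$, this is seen by moving $x$ toward a nearest boundary point.

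The first step is the following lemma.

\begin{lem}\label{l_prof}
For all $s,t\ge0$, we have $g^z_{t+s}\ge Q_sg^z_t$ and $G_{t+s}\le Q_sG_t$. Moreover, $U>0$ in $(0,\infty)\times\Om$.
\end{lem}

With \eqref{oneD}, it provides a constant $A$ such that
\begin{equation}\label{Ubound}
U(t,x)\le A\sin d(x)\qquad\text{for }t\ge1 .
\end{equation}
The second step gives compactness.

\begin{lem}\label{l_lip}
The functions $U(t,\cdot)$, $t\ge2$, are Lipschitz on $\bOm$ with a common constant.
\end{lem}

\subsubsection{Step 1: Proof of Lemma~\ref{l_prof}}

Consider a smooth function $h(|x-y|)$ of the distance to a point $y$. Where its gradient is nonzero, $F^\pm=h''$. Where its gradient vanishes, $h''$ is an eigenvalue of its Hessian, so that $F^-\le h''\le F^+$. This remains true at $x=y$ when $h$ is even.

Hence $(s,x)\mapsto Q_sg_t^z(|x-z|)$ solves the equation of $U$ in $B(z,\pi/2)$. It lies below $U(t+s,x)$ on the parabolic boundary. The comparison principle, applied after multiplication by $e^{-s}$, gives the first inequality.

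The same argument applies in any ball $B(y,d(y))$, with a one-dimensional solution on $(-d(y),d(y))$. It shows that if $U(t,y)>0$, then $U>0$ on this ball at all later times. The positivity of $U$ follows by connectedness.

Now let $h(s,r):=Q_sG_t(r)$. Since $G_t$ is nonnegative and nonincreasing, so is $h(s,\cdot)$. We claim that $H(s,x):=h(s,\pi/2-d(x))$ is a supersolution. Let $\psi$ touch $H$ from below at $(s,x)$, and let $y$ be a boundary point nearest to $x$.

If $x\notin\cM$, then $\psi$ also touches from below the smooth radial solution $h(\cdot,\pi/2-|\cdot-y|)$, which gives the required inequality. If $x\in\cM$, then $x$ maximizes $H(s,\cdot)$, so that $D\psi=0$. Also $\partial_s\psi=\partial_sh(s,0)$. Along the segment from $x$ to $y$, the function $H(s,\cdot)$ coincides with $h(s,\cdot)$. Therefore $F^-(0,D^2\psi)\le\partial_r^2h(s,0)$, and the claim is proved.

Since $U(t,\cdot)\le H(0,\cdot)$, the comparison principle gives $U(t+s,\cdot)\le H(s,\cdot)$. The second inequality follows because $h(s,\cdot)$ is nonincreasing.
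\epf

\subsubsection{Step 2: Proof of Lemma~\ref{l_lip}}

Fix $t_0\ge1$ and let $w(t,x):=e^{-t}U(t_0+t,x)$. Then $\partial_tw=\Di w$ and $0\le w\le A\sin d$. For $\eta\in(0,1]$ and $t\in[0,2)$, set
\[
\omega(t,r):=K\erf\Big(\frac r{4\sqrt{t+\eta}}\Big),\qquad K:=\frac A{\erf(1/8)} .
\]
Then $\partial_t\omega=4\,\partial_r^2\omega$, $\partial_r\omega>0$ and $\omega(t,r)\ge A\min\{r,1\}$. For $\eps>0$, consider on $[0,2)\times\bOm\times\bOm$ the function
\[
\Psi(t,x,y):=w(t,x)-w(t,y)-\omega(t,|x-y|)-\frac\eps{2-t} .
\]
It is negative if $x=y$, if $x\in\partial\Om$, or if $y\in\partial\Om$. By the uniform continuity of $w(0,\cdot)$, it is nonpositive at $t=0$ once $\eta$ is small.

Suppose that $\Psi$ has a positive maximum. It is then attained at some $t>0$ and $x\ne y$ in $\Om$. Let $e:=(x-y)/|x-y|$, and let $\gamma>0$. The parabolic theorem on sums gives a limiting superjet $(a,p,X)$ of $w$ at $(t,x)$ and a limiting subjet $(b,p,Y)$ at $(t,y)$. Here $p=\partial_r\omega\,e\neq0$, and
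\[
a-b=\partial_t\omega+\frac\eps{(2-t)^2},\qquad
\langle Xe,e\rangle-\langle Ye,e\rangle\le4\,\partial_r^2\omega+\gamma .
\]
The last bound is the matrix inequality of that theorem, evaluated at the vector $(e,-e)$. The equation gives $a\le\langle Xe,e\rangle$ and $b\ge\langle Ye,e\rangle$. Hence $\eps/4\le\gamma$, which is false for small $\gamma$.

So $\Psi\le0$. Take $t=1$, let $\eta\to0$, and then let $\eps\to0$. This shows that $w(1,\cdot)$ is $K$-Lipschitz, whatever $t_0\ge1$.
\epf

\subsubsection{End of the proof of Theorem~\ref{th_surv}}

By Lemma~\ref{l_prof} and \eqref{oneD}, $\langle G_t\rangle$ decreases to a limit $L$, and $\langle g^z_t\rangle$ increases to a limit $\ell_z$. We have $0<\ell_z\le L$.

The family $(G_t)_{t\ge2}$ is relatively compact by Lemma~\ref{l_lip}. Let $G$ be a uniform limit point as $t\to\infty$. Letting $s\to\infty$ in Lemma~\ref{l_prof} gives $G\le\langle G_t\rangle\cos$ for every $t$, so that $G\le L\cos$. Since $\langle G\rangle=L$, we get $G=L\cos$. The same argument applies to $g_t^z$, with the inequalities reversed. Thus
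\[
G_t\to L\cos\quad\text{and}\quad g_t^z\to\ell_z\cos\quad\text{uniformly.}
\]
At $r=0$, this gives (i) and the convergence in (ii).

Let $x_t$ maximize $U(t,\cdot)$. Then
\[
L+o(1)=U(t,x_t)\le G_t\big(\pi/2-d(x_t)\big)=L\sin d(x_t)+o(1).
\]
Along a subsequence, $x_t$ therefore tends to some $z\in\cM$. Lemma~\ref{l_lip} gives $\ell_z=L$, which completes (ii).

Let $\overline u$ and $\underline u$ be the pointwise upper and lower limits of $U(t,\cdot)$. By Lemma~\ref{l_lip}, they are Lipschitz, and they are the half-relaxed limits of the time translates of $U$. Since they do not depend on time, $\overline u$ is a subsolution and $\underline u$ is a supersolution. By (i), $\overline u/L$ is a lower barrier. By (ii), $\underline u/L$ is an upper barrier. Proposition~\ref{p_sand} gives (iii).
\epf

\subsection{Proof of Theorem~\ref{th_eq}}

The equivalence of (a) and (b) follows from Proposition~\ref{p_sand}. Under (b), Theorem~\ref{th_surv}(iii) gives pointwise convergence to $L\Phi$, and the convergence is uniform by Lemma~\ref{l_lip}. Conversely, a ground state $\varphi$ satisfies $e^tP_t\varphi=\varphi$ and $L(\varphi)=1$. So (c) forces $\varphi=\Phi$.
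\epf

\section*{Applications}

\section{The case of convex domains}\label{sec_convex}

\subsection{Statement of the result}

\begin{theo}\label{th_convex}
In every bounded convex domain, $\lambda$ is simple. Hence $e^{\lambda t}P_tf\to L(f)\,\Phi$ uniformly, for every initial condition $f$.
\end{theo}

\subsection{The two properties that we need}

We place the origin at a point of $\cM$ and write $D_\Om$ for the diameter of $\Om$. Convexity enters only through the next two lemmas.

\begin{lem}\label{l_const}
Every ground state equals $1$ on $\cM$.
\end{lem}

\begin{lem}\label{l_star}
If $\psi$ touches $\Phi$ from above at $y\in\Om$, then
\[
|D\psi(y)|\ge\Phi(y)\,|\log\Phi(y)|/D_\Om .
\]
\end{lem}

\subsection{Proof of Theorem~\ref{th_convex}}

\subsubsection{Step 1: Proof of Lemma~\ref{l_const}}

The function $d$ is concave in $\Om$, so $\cM$ is convex. Let $\varphi$ be a ground state. It takes the value $1$ at some $y\in\cM$. For $x\in\cM$, divide the segment $[y,x]$ into $k$ equal parts and apply \eqref{cone} to each. This gives $\varphi(x)\ge\cos^k(|x-y|/k)$, which tends to $1$ as $k\to\infty$.
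\epf

\subsubsection{Step 2: Proof of Lemma~\ref{l_star}}

Extend $\Phi$ by zero. For $\eps\in(0,1)$, define
\[
u(x):=\max\big\{\Phi(y)^{1-\eps}\,c_0(w)^\eps\ ;\ |w|\le\pi/2,\ (1-\eps)y+\eps w=x\big\}.
\]
This function is continuous, and $0\le u\le1$. By convexity it vanishes outside $\Om$. We show that it is a subsolution.

Let $\psi$ touch $u$ from above at $x$. If $u(x)=0$, then $\psi$ has a local minimum at $x$ and the required inequality holds. Otherwise, write $\psi=e^\chi$ near $x$. In these terms, the inequality to be proved reads
\begin{equation}\label{logform}
F^+(p,D^2\chi(x))\ge-1-|p|^2,\qquad p:=D\chi(x).
\end{equation}
Let $(\bar y,\bar w)$ attain the maximum that defines $u(x)$. Then $\bar y\in\Om$ and $|\bar w|<\pi/2$. With $\Lambda(w):=\log\cos|w|$, we have near $(\bar y,\bar w)$
\[
(1-\eps)\log\Phi(y)+\eps\Lambda(w)\le\chi\big((1-\eps)y+\eps w\big),
\]
with equality at that point. Varying $w$ alone gives $D\Lambda(\bar w)=p$. Moving $y$ and $w$ by the same vector shows that
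\[
\chi_1(y):=\frac{\chi(x+y-\bar y)-\eps\Lambda(\bar w+y-\bar y)}{1-\eps}
\]
touches $\log\Phi$ from above at $\bar y$. Its gradient there is $p$. Since $\Phi$ is a subsolution, we obtain $F^+(p,D^2\chi_1(\bar y))\ge-1-|p|^2$. Moreover,
\[
D^2\chi(x)=(1-\eps)D^2\chi_1(\bar y)+\eps D^2\Lambda(\bar w).
\]
If $p\ne0$, then $F^+(p,\cdot)$ is linear and $F^+(p,D^2\Lambda(\bar w))=-1-|p|^2$. If $p=0$, then $\bar w=0$ and $D^2\Lambda(\bar w)=-I$. In both cases \eqref{logform} follows.

So $u$ is a lower barrier, and $u\le\Phi$ by Proposition~\ref{p_sand}. The choice $w=0$ gives
\[
\Phi\big((1-\eps)y\big)\ge\Phi(y)^{1-\eps}\qquad\text{for all }y\in\Om,\ \eps\in(0,1).
\]
Now let $\psi$ touch $\Phi$ from above at $y$. Letting $\eps\to0$ yields $-\langle y,D\psi(y)\rangle\ge\Phi(y)|\log\Phi(y)|$. Since $|y|\le D_\Om$, the lemma follows.
\epf

\subsubsection{Step 3: End of the proof}

We turn $\Phi$ into a nearby subsolution that is negative close to $\partial\Om$, so that Fact~\ref{f_max} applies. Fix $\theta\in(0,1)$. Choose $N\ge2$ with $N|\log\theta|^2\ge2D_\Om^2$, and let $s_0:=e^{-2D_\Om}$. For small $\delta>0$, set
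\[
g(s):=s+\delta s^N-\delta'\sqrt s,\qquad\delta':=\delta s_0^N .
\]
This function is convex, vanishes at $0$, and is negative just after $0$. It has a single positive zero $s_1$, which tends to $0$ with $\delta$, and $g'>0$ on $[s_1,1]$.

We claim that $g(\Phi)$ is a subsolution in $D:=\{s_1<\Phi<\theta\}$. A function touching $g(\Phi)$ from above at $y\in D$ can be written $g(\psi)$ near $y$, where $\psi$ touches $\Phi$ from above. Let $s:=\Phi(y)$ and $p:=D\psi(y)$. By Lemma~\ref{l_star}, $|p|\ge s|\log s|/D_\Om>0$. Since $\Di\psi(y)\ge-s$, we have at $y$
\begin{align*}
\Di g(\psi)+g(s)&\ge g''(s)|p|^2+g(s)-sg'(s)\\
&=\delta(N-1)s^{N-2}\big(N|p|^2-s^2\big)+\tfrac14\delta's^{-3/2}\big(|p|^2-2s^2\big).
\end{align*}
By the choice of $N$, the first term is at least $\delta s^N$. If $s\le s_0$, then $|p|\ge2s$ and the second term is positive. If $s>s_0$, the second term is at least $-\delta'/2\ge-\delta s^N$. This proves the claim.

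Let $\varphi$ be any ground state. It is positive on $\overline D\subset\Om$, and $g(\Phi)$ vanishes on $\{\Phi=s_1\}$. Fact~\ref{f_max} thus gives
\[
\frac{g(\Phi)}\varphi\le(1+\delta)\max_{\{\Phi\ge\theta\}}\frac\Phi\varphi\quad\text{in }D .
\]
Letting $\delta\to0$, we obtain $\sup_\Om\Phi/\varphi\le\max_{\{\Phi\ge\theta\}}\Phi/\varphi$. As $\theta\to1$, the compact sets $\{\Phi\ge\theta\}$ decrease to $\cM$, where $\Phi=\varphi=1$ by Lemma~\ref{l_const}. Hence $\Phi\le\varphi$, and so $\varphi=\Phi$. Theorem~\ref{th_eq} gives the convergence.
\epf

\section{The case of generic smooth domains}\label{sec_generic}

\subsection{Statement of the result}

Fix an integer $k\ge2$ and an open ball $B_0$. Let $\cR$ be the set of functions $\rho\in C^k(\overline{B_0})$ such that $\rho<0$ on $\partial B_0$, $0$ is a regular value of $\rho$, and $\Om(\rho):=\{\rho>0\}$ is nonempty and connected. This is an open subset of $C^k(\overline{B_0})$. It describes all the $C^k$ domains that are relatively compact in $B_0$.

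\begin{theo}\label{th_generic}
The functions $\rho$ for which the principal eigenvalue of $\Om(\rho)$ is simple form a dense $G_\delta$ subset of $\cR$. In these domains, $e^{\lambda t}P_tf\to L(f)\,\Phi$ uniformly, for every initial condition $f$.
\end{theo}

\subsection{A monotone family of domains}

Let $\rho\in\cR$ and $\Om:=\Om(\rho)$. After a change of scale and of origin, $B:=B(0,\pi/2)$ is a largest inscribed ball. Let $\Gamma:=\partial B\cap\partial\Om$. Choose a smooth function $\chi\ge0$ whose zero set is exactly $\overline B$. For $s$ in a small interval $[0,s_*)$, the function $\rho-s\chi$ belongs to $\cR$, and we set $\Om_s:=\Om(\rho-s\chi)$. By construction,
\begin{equation}\label{nest}
B\subset\Om_s\subset\Om,\qquad\overline{\Om_{s'}}\subset\Om_s\cup\Gamma\quad\text{for }0\le s<s'<s_* .
\end{equation}
All these domains thus have the principal eigenvalue $1$.

\begin{prop}\label{p_mono}
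Let $0<s<s'<s_*$. Every ground state $u$ of $\Om_{s'}$ lies below every ground state $v$ of $\Om_s$.
\end{prop}

\subsection{Proof of Theorem~\ref{th_generic}}

\subsubsection{Step 1: Proof of Proposition~\ref{p_mono}}

We first check that $0$ is the only incenter of $\Om_s$. A ball of radius $\pi/2$ inside $\Om_s$ is a largest ball of $\Om$, so it touches $\partial\Om$. By \eqref{nest}, it does so at a point of $\Gamma$. Since $\partial\Om$ is $C^1$, this ball is $B$. Hence $v(0)=1$, and $v\ge c_0$ by \eqref{cone}.

Next we show that, for each $y\in\Gamma$,
\begin{equation}\label{atGamma}
\limsup_{x\to y,\ x\in\Om_{s'}}\frac{u(x)}{v(x)}\le1 .
\end{equation}
Let $d_s$ be the distance to the complement of $\Om_s$, and let $\nu$ be the inner unit normal to $\partial\Om_s$. Since this boundary is $C^2$, there is $r\in(0,\pi/2)$ such that $d_s(y'+r\nu(y'))=r$ for all $y'\in\partial\Om_s$. For $x$ close to $y$, let $y'$ be its nearest point on $\partial\Om_s$, and let $b:=y'+r\nu(y')$. Then $|x-b|=r-d_s(x)$. Lemma~\ref{l_cone} gives
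\[
u(x)\le\sin d_{s'}(x)\le\sin d_s(x),\qquad
v(x)\ge\frac{c_0(b)}{\sin r}\,\sin d_s(x).
\]
As $x\to y$, the point $b$ tends to $y+r\nu(y)$, whose norm is $\pi/2-r$. So $c_0(b)\to\sin r$, which proves \eqref{atGamma}.

By \eqref{nest}, the ratio $u/v$ is continuous on $\overline{\Om_{s'}}\setminus\Gamma$, and it vanishes on $\partial\Om_{s'}\setminus\Gamma$. For $\kappa>1$, the open set $D:=\{u/v>\kappa\}$ is therefore relatively compact in $\Om_{s'}$. On $\overline D$ we have $v>0$, and on $\partial D$ we have $u/v=\kappa$. By Fact~\ref{f_max}, $D$ is empty. Hence $u\le v$.
\epf

\subsubsection{Step 2: Density}

Let $\Phi_s$ be the largest ground state of $\Om_s$, and let $m(s):=\int\Phi_s$. By Proposition~\ref{p_mono}, $m$ is nonincreasing on $(0,s_*)$. It is therefore continuous outside a countable set.

Let $s$ be a point of continuity, and let $v$ be a ground state of $\Om_s$. Then $\int v\ge m(s')$ for all $s'>s$, so that $\int v\ge m(s)$. Since $v\le\Phi_s$, we conclude that $v=\Phi_s$. The eigenvalue of $\Om_s$ is thus simple for all but countably many $s$, and $\rho-s\chi\to\rho$ as $s\to0$.

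\subsubsection{Step 3: End of the proof}

Let $\delta(\rho)$ be the diameter, for the uniform norm, of the set of ground states of $\Om(\rho)$, extended by zero. It suffices to show that $\delta$ is upper semicontinuous, since $\{\delta=0\}$ is then a $G_\delta$ set.

Let $\rho_j\to\rho$ in $\cR$. The distance functions $d_j$ converge uniformly to $d$, so the eigenvalues $\lambda_j$ converge to $\lambda$. By Lemma~\ref{l_cone} and scaling, a ground state $\varphi_j$ of $\Om(\rho_j)$ is $\sqrt{\lambda_j}$-Lipschitz and bounded by $\sin(\sqrt{\lambda_j}\,d_j)$. A subsequence of $(\varphi_j)$ thus converges uniformly. The limit is a nonnegative solution in $\Om(\rho)$, vanishes outside this domain, and has maximum $1$. By Lemma~\ref{l_cone}(ii), it is a ground state. Applying this to two sequences gives $\limsup\delta(\rho_j)\le\delta(\rho)$.
\epf

\section{Domains with several ground states}\label{sec_fail}

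\subsection{Two ways in which simplicity fails}

\begin{theo}\label{th_disc}
If $\partial\Om$ is $C^1$ and $\cM$ is disconnected, then $\lambda$ is not simple.
\end{theo}

\begin{rem}
Take a smooth convex planar domain with two long parallel flat sides, so that $\cM$ is a segment. An arbitrarily small inward dent in the middle of one side disconnects $\cM$. Theorem~\ref{th_convex} is thus unstable under $C^k$-small perturbations, for every $k$.
\end{rem}

For the second example, let $(e_1,\dots,e_n)$ be the canonical basis. Set $z_\pm:=\pm\frac\pi2e_1$, $B_\pm:=B(z_\pm,\pi/2)$ and $\delta:=10^{-5}$. We consider any domain $\Om$ such that
\begin{equation}\label{example}
\big(B_-\cup B_+\cup B(0,8\delta)\big)\setminus\overline{B(2\delta e_1,\delta)}
\ \subset\ \Om\ \subset\
\big(B_-\cup B_+\cup B(0,9\delta)\big)\setminus\{2\delta e_1\}.
\end{equation}
It consists of two tangent balls joined by a narrow neck, with a small hole in $B_+$ next to the neck. Rounding the reentrant edges of the left-hand set gives a $C^\infty$ domain of this kind.

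\begin{theo}\label{th_single}
A domain that satisfies \eqref{example} has the single incenter $z_-$, and its principal eigenvalue is not simple.
\end{theo}

\subsection{Proof of Theorem~\ref{th_disc}}

Write $\cM$ as the union of two disjoint nonempty compact sets $\cM_1$ and $\cM_2$. Let $\Gamma_2$ be the compact set of boundary points at distance $\pi/2$ from $\cM_2$. Two distinct inscribed balls of the same radius cannot touch a $C^1$ boundary at the same point. Hence $\dist(\cM_1,\Gamma_2)>\pi/2$. Choose a closed neighborhood $\Sigma$ of $\Gamma_2$ in $\partial\Om$ such that $\dist(\cM_1,\Sigma)>\pi/2$.

By compactness, the boundary points nearest to $x$ belong to $\Sigma$ when $x$ is close to $\cM_2$. So $d_\Sigma=d$ in a neighborhood of $\cM_2$. It follows that
\[
E:=\{x\in\bOm\,;\ d_\Sigma(x)=\pi/2\}\setminus\cM_2
\]
is compact and disjoint from $\cM$. We may thus choose $a\in(0,1)$ such that $\sin d<a$ on $E$. Define
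\[
v:=\begin{cases}
\min\{\sin d,\ a\sin d_\Sigma\}&\text{where }d_\Sigma\le\pi/2,\\
\sin d&\text{elsewhere.}
\end{cases}
\]
We have $v=\sin d$ near $E$, and $v=a\sin d$ near $\cM_2$. Together with Fact~\ref{f_bar}, this shows that $v$ is continuous and is a supersolution near every point of $\Om$. Since $v=1$ on $\cM_1$, it is an upper barrier. By Proposition~\ref{p_sand}, some ground state is at most $a$ on $\cM_2$, whereas $\Phi=1$ there.
\epf

\subsection{Proof of Theorem~\ref{th_single}}

\subsubsection{Step 1: The incenter}

Since $B_-\subset\Om$, we have $d(z_-)\ge\pi/2$, and equality holds by the second inclusion in \eqref{example}. Because of the hole, $d(z_+)<\pi/2$. On $B(0,9\delta)$ we have $d\le18\delta$, since $9\delta e_2\notin\Om$.

Now let $x\in B_\pm$, with $t:=|x-z_\pm|>0$. Consider the points $y\in\partial B_\pm$ such that $y-z_\pm$ and $x-z_\pm$ make an angle of at most $\pi/3$. One of them lies outside $B(0,9\delta)$, hence outside $\Om$. It satisfies
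\[
|x-y|^2\le(\pi/2)^2-(\pi/2)\,t+t^2<(\pi/2)^2 .
\]
Therefore $R=\pi/2$ and $\cM=\{z_-\}$.

\subsubsection{Step 2: A ground state that is small at $z_+$}

The domain lies in the slab $\{|x_2|<\pi/2\}$, where $\cos x_2$ is a positive supersolution. On $\bOm\cap\{x_1=0\}$ we have $|x|\le9\delta$ and $d\le9\delta$, so that $\sin d<10\delta\cos x_2$. The function
\[
v:=\begin{cases}
\sin d&\text{where }x_1\le0,\\
\min\{\sin d,\ 10\delta\cos x_2\}&\text{where }x_1>0
\end{cases}
\]
is thus an upper barrier. By Proposition~\ref{p_sand}, there is a ground state $\varphi$ with $\varphi(z_+)\le10\delta=10^{-4}$.

\subsubsection{Step 3: A ground state that is larger at $z_+$}

Let $S$ be the sphere of center $2\delta e_1$ and radius $3\delta$. It surrounds the hole, and $d\ge2\delta$ on $S$. It contains the point $-\delta e_1$, where $\varphi\ge c_{z_-}=\sin\delta$.

By \eqref{cone} and the concavity of the sine, $\varphi(x)\ge\varphi(y)/2$ whenever $x,y\in S$ and $|x-y|\le\delta$. Any point of $S$ is reached from $-\delta e_1$ in ten such steps. Hence $\varphi\ge2^{-10}\sin\delta$ on $S$.

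The function $c_{z_+}$ is $1$-Lipschitz and vanishes at the origin, so $c_{z_+}\le5\delta$ on $S$. Therefore $2^{-13}c_{z_+}<\varphi$ in a neighborhood of $S$. It follows that
\[
u:=\begin{cases}
\varphi&\text{inside }S,\\
\max\{\varphi,\ 2^{-13}c_{z_+}\}&\text{elsewhere}
\end{cases}
\]
is a continuous subsolution. It vanishes on $\partial\Om$, because $\partial\Om\cap B_+$ lies inside $S$. So $u$ is a lower barrier, and
\[
\Phi(z_+)\ge2^{-13}>10^{-4}\ge\varphi(z_+).
\]
The ground states $\varphi$ and $\Phi$ are therefore distinct.
\epf

\section{Discussion}

\subsection{Property $(C)$ of ``Comparison from the incenters''}

\paragraph{Why is a single incenter not enough?}
In the domain \eqref{example}, the ball $B_+$ is not inscribed, yet it still sustains the decay rate $\lambda$. The player who wants to survive can pull toward $z_+$. The hole does this player little harm, because a token close to it has a fair chance of escaping to $B_-$. The opponent can in turn impose the rate $\lambda$ by pulling along $\pm e_2$. Neither can improve on this rate, so the amplitude at $z_+$ is free within an interval. The two strategies are those of the solutions $\cos|x-z_+|$ and $\cos x_2$, which touch along a diameter.

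\paragraph{Why is the failure exceptional?}
The second strategy needs a diameter of length exactly $2R$. A deformation that moves the whole boundary, except its contact with one inscribed ball, destroys such coincidences for all but countably many values of the parameter.

\subsection{Questions that remain open}

\paragraph{Does $e^{\lambda t}P_tf$ converge when $\lambda$ is not simple?}
We have not proved this outside $\cM$. Theorem~\ref{th_surv} only confines the limit points between two eigenfunctions. If the limit exists, its shape depends on $f$.

\paragraph{Is the convergence exponentially fast?}
The one-dimensional estimate \eqref{oneD} is exponential, but the passage to the whole domain relies on compactness. Our proof gives no rate, even for convex domains.

\appendix
\section*{Appendix: Elementary facts on viscosity solutions}

\paragraph{Proof of Fact~\ref{f_max}.}
For $0<\eps<\min v$, the function $v_\eps:=v-\eps$ is positive and satisfies $\Di v_\eps+v_\eps\le-\eps$ in the viscosity sense. It suffices to prove the statement for $v_\eps$, and to let $\eps\to0$.

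Suppose that $\kappa:=\max u/v_\eps$ is positive and is not attained on $\partial D$. Let $(x_j,y_j)$ maximize
\[
u(x)-\kappa v_\eps(y)-j|x-y|^4\quad\text{on }\overline D\times\overline D .
\]
Along a subsequence, $x_j$ and $y_j$ tend to a common point of $D$, where $u=\kappa v_\eps$. The theorem on sums gives a limiting superjet $(p,X)$ of $u$ at $x_j$ and a limiting subjet $(p,Y)$ of $\kappa v_\eps$ at $y_j$, with $X\le Y$. If $p=0$, then $x_j=y_j$ and the Hessian of the penalization vanishes, so that $X\le0\le Y$. In all cases $F^+(p,X)\le F^-(p,Y)$. Therefore
\[
-u(x_j)\le F^+(p,X)\le F^-(p,Y)\le-\kappa\eps-\kappa v_\eps(y_j).
\]
In the limit this gives $\kappa\eps\le0$, a contradiction.
\epf

\paragraph{Proof of Fact~\ref{f_bar}.}
In $B(z,\pi/2)$, the function $c_z$ is a smooth solution, with Hessian $-I$ at $z$. At any other point, a function touching $c_z$ from above has a local minimum, so that $F^+\ge0$.

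Let $x\in\Om$ with $d_\Sigma(x)<\pi/2$, and let $y\in\Sigma$ be nearest to $x$. A function touching $\sin d_\Sigma$ from below at $x$ also touches $\sin|\cdot-y|$ from below. The latter is a classical solution near $x$, with nonzero gradient. This gives the supersolution inequality.

The choice $\Sigma=\partial\Om$ treats $\sin d$ outside $\cM$. Finally, let $\psi$ touch $\sin d$ from below at $x\in\cM$. Then $\psi$ has a local maximum at $x$, so $D\psi(x)=0$. Let $e$ be the unit vector pointing from $x$ to a nearest boundary point. We have $\sin d(x+se)=\cos s$ for $s\in[0,\pi/2]$. Hence $F^-(0,D^2\psi(x))\le\langle D^2\psi(x)e,e\rangle\le-1$.
\epf

\end{document}
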